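# Discrete confocal quadrics without separability: a discrete Darboux theorem in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobenko, Schief, Suris and Techter characterized discrete confocal coordinates as the separable orthogonal solutions of the discrete Euler–Poisson–Darboux system with exponent $\gamma=\frac12$ and suitable boundary conditions. We show that in dimension $N\ge3$ neither separability, nor the boundary conditions, nor the value of $\gamma$ has to be assumed. Under natural sign conditions, every orthogonal solution is a system of discrete confocal quadrics or paraboloids, up to the evident symmetries. Without sign conditions we determine exactly which exponents occur in each dimension, both for Cartesian and for homogeneous coordinates. Exponents other than $\frac12$ occur only for $N=3,4,6$.

## 1. Introduction

### 1.1 Setting

Throughout, $N\ge3$ and $\mathbf 1=(1,\dots,1)$. A *box* is a product $J=J_1\times\dots\times J_N$, where each $J_k$ is a finite set of consecutive elements of $\frac12\mathbb Z$. Its *sides* are the numbers $\max J_k-\min J_k$. Its *primal* and *dual lattices* are $\mathcal B=J\cap\mathbb Z^N$ and $\mathcal B^*=J\cap(\mathbb Z+\frac12)^N$. A *net* is a pair of maps $x:\mathcal B\to\mathbb R^N$, $y:\mathcal B^*\to\mathbb R^N$.

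Vertices $n\in\mathcal B$, $m\in\mathcal B^*$ are *adjacent* if $|n_k-m_k|=\frac12$ for all $k$. For such a pair put
$$n^k=n+2(m_k-n_k)e_k,\qquad m^k=m+2(n_k-m_k)e_k.$$
The net is *orthogonal* if, whenever the points involved lie in $J$,
$$\langle x(n^i)-x(n),\,y(m)-y(m^j)\rangle=\delta_{ij}\,g_i,\qquad g_i=g_i(n,m)\ne0 .$$
For $i\neq j$ this is the orthogonality introduced in [1]. The condition $g_i\ne0$ says that the edges at a corner are linearly independent. Orthogonality and the numbers $g_i$ are preserved by
$$x\mapsto Qx+\xi,\qquad y\mapsto Q^{-\mathsf T}y+\eta\qquad(Q\in GL_N(\mathbb R),\ \xi,\eta\in\mathbb R^N).\tag{1}$$

An *edge* of direction $k$ is an interval $[s,s+1]$ with endpoints in $J_k$. It is primal if $s\in\mathbb Z$ and dual otherwise. Give each edge two labels $u\ne v$. On a face of either lattice, whose edges in directions $i,j$ have labels $(u_i,v_i)$ and $(u_j,v_j)$, consider the equation
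$$(u_i-u_j)X(n+e_i+e_j)-(u_i-v_j)X(n+e_i)-(v_i-u_j)X(n+e_j)+(v_i-v_j)X(n)=0.\tag{2}$$
**We always assume that the four coefficients are nonzero on every face.** We use two labelings.

* $(E_\gamma)$: $u=s+\epsilon_k$ and $v=u+\gamma$, with $\gamma\neq0$. Then (2) is the discrete Euler–Poisson–Darboux system of [1, 3],
$$\Delta_i\Delta_jX=\frac{\gamma\,(\Delta_jX-\Delta_iX)}{n_i+\epsilon_i-n_j-\epsilon_j}.$$
* $(E_\ell)$: $u=\ell_k(2s)$ and $v=\ell_k(2s+1)$, with strictly monotone sequences $\ell_k$. This is the system satisfied by the general confocal nets of [2]. It contains $(E_{1/2})$ as the case $\ell_k(t)=t/2+\epsilon_k$.

A net is a *plain solution* if $x$ and $y$ satisfy (2). It is a *weighted solution* if there is a nowhere vanishing function $w$ on $\mathcal B\cup\mathcal B^*$ such that $w(1,x)$ and $w(1,y)$ satisfy (2). The weight plays the role of the conformal factor in the smooth theory.

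We now describe the confocal solutions of $(E_\ell)$. Define rational functions $f_k(s,\lambda)$ by
$$f_k(s,\lambda)f_k(s+\tfrac12,\lambda)=\ell_k(2s)-\lambda,$$
normalized to be $1$ at some non-endpoint $s$ of $J_k$. Put $F(n,\lambda)=\prod_kf_k(n_k,\lambda)$ on both lattices. For distinct reals $a_1,\dots,a_D$ and $C\ne0$ set
$$x_r(n)=F(n,-a_r),\qquad y_r(m)=\frac{C\,F(m,-a_r)}{\prod_{s\ne r}(a_r-a_s)},\qquad r=1,\dots,D.\tag{3}$$
At an adjacent pair,
$$x_ry_r=C\,\frac{\prod_k(\ell_k+a_r)}{\prod_{s\ne r}(a_r-a_s)},\qquad \ell_k=\ell_k(2\min(n_k,m_k)).$$

* For $D=N$ these are the *discrete confocal quadrics* of [2], up to (1) and a rescaling of $\ell$ and $a$. For $(E_{1/2})$ the $f_k$ are the quotients of gamma functions of [1], up to normalization.
* For $D=N-1$, add the coordinates $x_N=h(n)$ and $y_N=-Ch(m)$, where $h$ increases by $v-u$ along each edge. This gives *discrete confocal paraboloids*.
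* For $D=N+2$ we have $\sum_r x_ry_r=0$ and $\sum_r x_ry_r/(\ell_k+a_r)=0$ at adjacent pairs. These are the polarized equations of confocal cyclides in polyspherical coordinates, so we call (3) *discrete confocal cyclides*.

### 1.2 Previous results

The main result of [1] is that $N$ independent *separable* solutions of $(E_{1/2})$ with prescribed *boundary conditions* form an orthogonal net for exactly one relative scaling, which defines discrete confocal coordinates.

The strongest later characterizations I know are in [2]. Factorizable (that is, separable) orthogonal coordinate systems are confocal [2, §5]. So are independent factorizable solutions of $(E_\ell)$ with positive discrete squares, up to scaling of the axes [2, Theorem A.2]. All these statements assume separability. The general theory of discrete orthogonal nets, including the Möbius lift used below, is developed in [6, 7, 8].

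In the smooth case, Darboux [4] found that for $N=3$ the exponents that occur are $\pm\frac12,-1,-2$. For $N=4$, Szereszewski and Sym [5] showed that the nonzero integer or half-integer exponents giving conformally flat metrics, of any signature, are $\pm\frac12,-1$. I know of no discrete version of either list.

### 1.3 New results

In the three theorems, all sides of the box are at least $10$. No boundary conditions are imposed.

**Theorem A (rigidity).** *Let $(x,y)$ be an orthogonal net with all $g_i>0$. Suppose that it is a plain solution either of $(E_\ell)$, or of $(E_\gamma)$ for some $\gamma\neq0$ with strictly convex faces. In the second case $\gamma=\frac12$. In both cases, up to (1), the net is a system of discrete confocal quadrics or paraboloids.*

**Theorem B (all exponents).** *An orthogonal solution of $(E_\gamma)$ exists, for some shifts $\epsilon_k$, if and only if $\gamma$ appears in the following table.*

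| | $N=3$ | $N=4$ | $N=5$ | $N=6$ | $N\ge7$ |
|---|---|---|---|---|---|
| plain | $\frac12,\,-1$ | $\pm\frac12$ | $\frac12$ | $\frac12$ | $\frac12$ |
| weighted | $\pm\frac12,\,-1,\,-2$ | $\pm\frac12,\,-1$ | $\frac12$ | $\pm\frac12$ | $\frac12$ |

*If $w>0$, all $g_i>0$ and the faces are strictly convex, then $\gamma=\frac12$ for plain solutions with $N\ge3$ and for weighted solutions with $N\ge4$.*

For the last theorem, call $\{\frac t2,\frac{t+1}2\}\subset J_k$ the *half-edge* $t$ of direction $k$. Let $T_k$ be the set of these half-edges other than the first and the last, and let $T=\bigsqcup_kT_k$. Write $\ell_t=\ell_k(t)$ for $t\in T_k$.

By Lemma 1 below, every orthogonal net has a function $\rho$ with $\langle x(n),y(m)\rangle=\rho(n)+\rho(m)$ at adjacent pairs. For *all* $n\in\mathcal B$, $m\in\mathcal B^*$ put
$$K(n,m)=w(n)w(m)\bigl(\langle x(n),y(m)\rangle-\rho(n)-\rho(m)\bigr),\tag{4}$$
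with $w=1$ for plain solutions. This matrix has rank exactly $N+2$, by (8) below. It therefore determines the homogeneous coordinates $w(1,x,\rho)$ up to a linear map.

**Theorem C (all solutions with exponent $\frac12$).** *The functions (4) of orthogonal weighted solutions of $(E_{1/2})$ are exactly*
$$K_P(n,m)=\sum_{t\in T}\operatorname*{Res}_{\lambda=\ell_t}\frac{F(n,\lambda)F(m,\lambda)}{P(\lambda)},$$
*where $P$ is a real polynomial of degree at most $N+2$ with no zero among the $\ell_t$. The same holds for plain solutions of $(E_\ell)$, with $\deg P\le N$. If $P$ has $N+2$ distinct real roots, the homogeneous coordinates are discrete confocal cyclides, up to a linear map.*

For the negative exponents in Theorem B we construct examples but do not list all nets.

The method is to expand $K$ in separable solutions. The coefficient matrix is triangular, and the bound on the rank of $K$ becomes a *linear* condition on its inverse: a certain finitely supported signed measure in the plane annihilates all polynomials of a given bidegree. The theorems follow by choosing test polynomials.

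## 2. Kernels

In Sections 2 and 3 the sides need only be at least $\frac52$, that is, $|T_k|\ge3$.

A *kernel* is a function $K:\mathcal B\times\mathcal B^*\to\mathbb R$ that solves (2) in each variable, vanishes at adjacent pairs, and has $K(n^k,m^k)\neq0$ whenever this is defined. It has *type* $\nu=2$ if its rank is at most $N+2$. It has *type* $\nu=1$ if, for fixed $n^0,m^0$, the double difference
$$K(n,m)-K(n^0,m)-K(n,m^0)+K(n^0,m^0)$$
has rank at most $N$. Both types are inherited by sub-boxes.

**Lemma 1.** *Formula (4) turns an orthogonal plain (weighted) solution into a kernel of type $1$ (type $2$). Every kernel of that type arises in this way.*

*Proof.* The first part is the Möbius lift of [6, 7]. Adjacent pairs form a product of paths, with steps $n\to n^i$ and $m\to m^j$. Assign $\langle x(n^i)-x(n),y(m)\rangle$ to a step of the first kind and $0$ to a step of the second kind. This 1-form is closed: on mixed squares by orthogonality, and on the other squares trivially. Its primitive depends only on $n$, and $\langle x,y\rangle$ minus the primitive depends only on $m$. This gives $\rho$.

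The four vertices of a primal face have a common adjacent $m$, so on that face $\rho$ is an affine function of $x$. Hence $w\rho$ solves (2), and the same holds on $\mathcal B^*$. Finally,
$$K(n^k,m^k)=-w(n^k)w(m^k)\,g_k,\tag{5}$$
and the rank bounds are clear.

Conversely, let $K$ have type 1. Write its double difference as $\langle x(n),y(m)\rangle$ with $\mathbb R^N$-valued solutions $x,y$. Then $K$ has the form (4) with $w=1$.

If $K$ has type 2, write $K=\langle X(n),Y(m)\rangle$ with $\mathbb R^{N+2}$-valued solutions $X,Y$. They vanish nowhere, since $K(n^k,m^k)\ne0$. For generic $\omega'$ and generic $\omega\perp\omega'$, the functions $w(n)=\langle X(n),\omega'\rangle$ and $w(m)=\langle\omega,Y(m)\rangle$ vanish nowhere. In dual bases adapted to $\omega,\omega'$, the kernel takes the form (4).

In both cases orthogonality follows from the vanishing at adjacent pairs and from (5). ∎

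### Modes

The edge $[s,s+1]$ has a first half $t=2s$, which we label $u$, and a second half $t=2s+1$, which we label $v$. Write $p_t$ for the label that $t$ receives from a primal edge, and $q_t$ for the label it receives from a dual edge. Each $t\in T$ has both. By the standing assumption, labels $p_t$ of different directions are distinct, and so are labels $q_t$.

Consider a vertex of the same lattice as an edge $[s,s+1]$ of direction $k$. We say it is *beyond the first half* if its $k$-th coordinate is $\ge s+1$, and *beyond the second half* if that coordinate is $\le s$. Exactly one of the two holds.

Fix $\lambda$. Suppose that sequences $r_1,\dots,r_N$ satisfy
$$(\lambda-u)\,r_j(s+1)=(\lambda-v)\,r_j(s)\tag{6}$$
on every primal edge. Then $\prod_jr_j(n_j)$ solves (2). Indeed, $(r_j(s),r_j(s+1))$ is a multiple of $(\lambda-u,\lambda-v)$, and substituting these vectors into (2) gives an identity.

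For $t\in T_k$ take $\lambda=p_t$. For $j\ne k$, let $r_j$ be a nonzero solution of (6); it vanishes nowhere. Let $r_k$ be zero at the vertices not beyond $t$, and nonzero at the first vertex beyond $t$. It continues uniquely by (6), because within one direction the labels $u$ are distinct and so are the labels $v$. Call the product $R_t(n)$. Define $R_t^*(m)$ on $\mathcal B^*$ in the same way, using $q_t$.

**Lemma 2.** *Every kernel has a unique expansion*
$$K(n,m)=\sum\kappa_{tt'}R_t(n)R^*_{t'}(m),$$
*where $t,t'\in T$ have the same direction and either $t\ge t'$ are both even or $t\le t'$ are both odd. If $n,m$ are adjacent and $t=\{n_k,m_k\}\in T_k$, then*
$$K(n^k,m^k)=\kappa_{tt}R_t(n^k)R_t^*(m^k).\tag{7}$$
*Conversely, every such sum with all $\kappa_{tt}\ne0$ is a kernel.*

*Proof.* An even term of direction $k$ is supported on $n_k\ge\frac t2+1$, $m_k\le\frac{t'-1}2$. An odd term is supported on $n_k\le\frac{t-1}2$, $m_k\ge\frac{t'}2+1$. Each term is nonzero when both inequalities are equalities, and these corners run bijectively through the pairs $(n_k,m_k)$ with $|n_k-m_k|\ge\frac32$. This gives (7) for any such sum, and the converse statement.

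A *$k$-slice* is the set of pairs $(n,m)$ obtained by fixing $n_j,m_j$ with $|n_j-m_j|=\frac12$ for all $j\neq k$. Terms of the other directions vanish on it. Choose one $k$-slice for each $k$. By triangularity there are unique $\kappa_{tt'}$ such that the difference $K'$ between $K$ and the sum vanishes on the chosen slices.

Suppose $K'$ vanishes on a $k$-slice, and pass to a neighboring slice by changing one $n_j$. For fixed $m$, the function $K'(\cdot,m)$ vanishes on a line of direction $k$. It also vanishes at one point of the neighboring parallel line, namely a point adjacent to $m$. By (2) it vanishes on that whole line. The same argument applies to a change of $m_j$. So $K'$ vanishes on all slices.

Thus $K'(\cdot,m)$ vanishes on all coordinate lines through a vertex adjacent to $m$. By (2) it vanishes everywhere. ∎

The matrix $\kappa$ consists of invertible triangular blocks. Put
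$$H=\kappa^{-\mathsf T}.$$
Then $H_{tt}=1/\kappa_{tt}$. Moreover $H_{tt'}=0$ unless $t,t'$ have the same direction and either *$t\le t'$ are both even or $t\ge t'$ are both odd*.

A term of the expansion vanishes on a sub-box unless both $t$ and $t'$ belong to the set $T$ of that sub-box. So the matrix $\kappa$ of a sub-box is a principal submatrix of $\kappa$. By triangularity, the same is true of $H$.

## 3. The basic identity

Let $L$ and $L^*$ be the total numbers of primal and dual edges in $J_1,\dots,J_N$, so that $|T|=L+L^*-N$. For $S\subset T$ put
$$\Phi(n,\lambda)=\frac{\prod_{t\notin S}(\lambda-p_t)}{\prod_{t:\ n\text{ beyond }t}(\lambda-p_t)},$$
where $t$ runs through the $2L$ halves of primal edges.

Call $S$ *simple* if, for each $n$, the labels $p_t$ with $t\in S$ and $n$ beyond $t$ are distinct. Then $\Phi(n,\cdot)$ has at most simple poles, all at these labels. The function $\Phi$ satisfies (6) along every edge, and so do its residues. Hence there are constants $c_t$, $t\in S$, with
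$$\operatorname*{Res}_{\lambda=p_t}\Phi(n,\lambda)=c_tR_t(n)\qquad\text{for all $n$ beyond $t$}.$$
Define $\Phi^*$ and $c_t^*$ for a simple set $S^*\subset T$ on the dual lattice in the same way. We write $[\lambda^{-1}]$ for the coefficient of $\lambda^{-1}$ at infinity, which is the sum of all finite residues.

**Proposition 3.** *Let $K$ be a kernel of type $\nu$, let $S,S^*$ be simple, and put $W_{tt'}=H_{tt'}c_tc^*_{t'}$. Then*
$$\sum_{t\in S,\ t'\in S^*}W_{tt'}\,G(p_t,q_{t'})=0\tag{$*$}$$
*for every polynomial $G(\lambda,\mu)$ of bidegree at most $(|S|-L-\nu,\ |S^*|-L^*-\nu)$.*

*Conversely, suppose all labels $p_t$ are distinct and all labels $q_t$ are distinct. Then a kernel satisfying $(*)$ with $S=S^*=T$ has type $\nu$.*

*Proof.* Let $R(n)=(R_t(n))_t\in\mathbb R^T$. Let $U$ be the span of the vectors $R(n)$ if $\nu=2$, and the span of their differences if $\nu=1$. Define $U^*$ likewise. Type $\nu$ means that the bilinear form $\kappa$ has rank at most $N+2\nu-2$ on $U\times U^*$.

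We claim that $\dim U\ge L+\nu-1$. Choose $n^0$ so that each $n_k^0$ is an endpoint of a primal edge with both halves in $T$. On every primal edge, take the half $t$ that $n^0$ is not beyond; it lies in $T$. The corresponding $L$ modes vanish at $n^0$. Their restrictions to the coordinate lines through $n^0$ form a triangular system, so they are independent. Thus the differences $R(n)-R(n^0)$ project onto all of these $L$ coordinates. The vector $R(n^0)$ is nonzero and projects to zero. This proves the claim. Similarly $\dim U^*\ge L^*+\nu-1$.

The left radical of $\kappa$ on $U\times U^*$ is $U\cap H(U^{*\perp})$. Therefore
$$\operatorname{rank}\kappa|_{U\times U^*}\ \ge\ \dim U+\dim U^*-|T|\ \ge\ N+2\nu-2,\tag{8}$$
and the first inequality is an equality exactly when $H(U^{*\perp})\subset U$. So type $\nu$ implies
$$\xi^{\mathsf T}H\eta=0\qquad\text{for all }\xi\in U^\perp,\ \eta\in U^{*\perp}.\tag{9}$$

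Now let $G(\lambda)$ have degree at most $|S|-L-\nu$. Then
$$\sum_{t\in S}G(p_t)c_tR_t(n)=[\lambda^{-1}]\,G(\lambda)\Phi(n,\lambda).$$
Since $\Phi\sim\lambda^{L-|S|}$, this is zero if $\nu=2$ and independent of $n$ if $\nu=1$. Hence the vector $(G(p_t)c_t)_{t\in S}$, extended by zero, lies in $U^\perp$. The same holds on the dual lattice. So (9) gives $(*)$ for products $G(\lambda)G^*(\mu)$, and therefore for all $G(\lambda,\mu)$.

If the labels are distinct and $S=T$, then all $c_t\ne0$, and these vectors span a space of dimension $|T|-L-\nu+1$. By the claim this is all of $U^\perp$, and $\dim U=L+\nu-1$. The same holds for $U^*$. Then $(*)$ implies (9), and both inequalities in (8) are equalities. ∎

By (7), the diagonal weights are
$$W_{tt}=\frac{\operatorname{Res}_{p_t}\Phi(n^k,\cdot)\ \operatorname{Res}_{q_t}\Phi^*(m^k,\cdot)}{K(n^k,m^k)}\tag{10}$$
for any adjacent pair with $\{n_k,m_k\}=t$.

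## 4. Theorem B: necessity

Let $K$ be a kernel of type $\nu$ for $(E_\gamma)$, and set $K(m,n)=K(n,m)$. For a vertex $n$ of either lattice and an integer $A\geq1$, write
$$u_k=n_k+\epsilon_k,\qquad d_{kj}=u_k-u_j,\qquad E_k(n)=\frac1{K(n+e_k,\ n+\frac12\mathbf 1-e_k)},$$
$$z_k(n)=\frac{E_k(n)}{\prod_{j\ne k}\prod_{s=0}^{A-1}\bigl(d_{kj}^2-(\gamma+s)^2\bigr)}.$$
We use $z_k(n)$ only when the box $\prod_k[n_k-A,\,n_k+A+\frac12]$ lies in $J$. The factors $d_{kj}\pm(\gamma+s)$ are then differences of labels of different directions, so $z_k$ is finite and nonzero.

**Lemma 4.** *If $1-2\gamma\notin\{0,1,\dots,2A-1\}$, then*
$$\sum_kz_k(n)\,u_k^r=0\qquad\text{for }0\le r\le2\bigl((N-2)A-\nu\bigr).$$

*Proof.* Translate $n$ to $0$. This changes only the $\epsilon_k$, and possibly exchanges the lattices. Restrict to the box $[-A,A+\frac12]^N$, so that $T_k=\{-2A+1,\dots,2A-1\}$ and $L=L^*=2AN$.

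Let $S$ be $T$ without the even $t<0$, and let $S^*$ be $T$ without the even $t>0$. Suppose a vertex is beyond two elements of $S$ (or of $S^*$) of the same direction and opposite parity. Their labels differ by $\pm(\gamma+s)$ with $1\le s\le A-1$, which is nonzero by hypothesis. So $S$ and $S^*$ are simple. Both have $3AN$ elements, so $(*)$ holds in bidegree $(NA-\nu,NA-\nu)$.

The odd terms of $(*)$ lie on the $2A$ lines $\lambda-\mu=\gamma-\frac12+s$, $0\le s\le2A-1$. An even term requires $0\le t\le t'\le0$. So there is exactly one even term in each direction, at the point $(u_k,u_k+\gamma-\frac12)$. We have
$$\Phi(0,\lambda)=\prod_j\prod_{s=0}^{A-1}(\lambda-u_j-\gamma-s)^{-1},\qquad
\Phi^*(\tfrac12\mathbf 1,\mu)=\prod_j\prod_{s=0}^{A-1}(\mu-u_j+\tfrac12+s)^{-1}.$$
By (6) and (10), the weight of this even term is $z_k(-1)^{A-1}\prod_{s=1}^{A-1}(\gamma+s)^{-2}$.

Take
$$G=G_1(\lambda,\mu)\prod_{s=0}^{2A-1}(\lambda-\mu-\gamma+\tfrac12-s),$$
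where $G_1$ has degree at most $(N-2)A-\nu$ in each variable. The product vanishes at the odd terms and equals $\prod_s(1-2\gamma-s)\ne0$ at the even terms. Finally, $G_1(u,u+\gamma-\frac12)$ can be any polynomial of degree at most $2((N-2)A-\nu)$. ∎

For $N=4$ and $A=1$, this is a discrete analogue of the algebraic relation used in [5].

### The positive case

Suppose $w>0$, all $g_k>0$, the faces are strictly convex, $N\ge\nu+2$, and $\gamma\ne\frac12$. By (5), $E_k<0$. In the affine dependence among the vertices of a strictly convex quadrilateral, opposite vertices have coefficients of the same sign. So (2) gives $d_{kj}^2-\gamma^2>0$. For $A=1$ all $z_k$ are therefore negative, whereas Lemma 4 gives $\sum_k z_k=0$. This proves the last assertion of Theorem B.

### Reduction to finitely many cases

If $2((N-2)A-\nu)\ge N-1$, the conclusion of Lemma 4 is impossible, by the Vandermonde determinant. Then $\gamma\in\{\frac12,-\frac12,-1,\dots,1-A\}$, where for $A=1$ this means $\gamma=\frac12$. We may take:

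* $A=1$ if $N\ge2\nu+3$;
* $A=2$ if $N\ge\nu+2$;
* $A=3$ if $(N,\nu)=(3,2)$.

Comparing with the table, it remains to exclude three cases:

(a) $\gamma=-1$ and $N\ge\nu+3$;

(b) $\gamma=-\frac12$ and $N=2\nu+1$;

(c) $\gamma=-\frac32$, $N=3$ and $\nu=2$.

For $j\neq k$ and $d=d_{kj}$, formulas (6) and (7) give
$$\frac{E_k(n+e_j)}{E_k(n)}=\frac{d(d+\gamma-1)}{(d-1)(d-\gamma)},\qquad
\frac{z_k(n+e_j)}{z_k(n)}=\frac{d(d+\gamma+A-1)}{(d-1)(d-\gamma-A)}.\tag{11}$$

### Case (a)

Take $A=1$. By (11), $z_k$ depends only on $n_k$. Lemma 4 gives $\sum z_k=\sum z_ku_k=0$. So both $z_k$ and $z_ku_k$ are constant, which forces $z_k=0$. This is a contradiction.

### Preparation for (b) and (c)

Take $A=\frac12-\gamma$. By (11), $z_k\prod_{j\ne k}d_{kj}$ depends only on $n_k$. In both cases Lemma 4 holds for $r\le N-3$. This says that the $N$ points $(u_k,\ z_k\prod_{j\neq k} d_{kj})$ lie on the graph of a polynomial of degree at most one. Changing one $n_k$ keeps at least two of these points fixed, so the polynomial does not change.

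Hence there are nonzero polynomials $a,b$ of degree at most one such that
$$z_k\prod_{j\ne k}d_{kj}=a(u_k)\ \text{ on }\mathcal B,\qquad z_k\prod_{j\ne k}d_{kj}=b(u_k)\ \text{ on }\mathcal B^*,\tag{12}$$
wherever $z_k$ is defined.

We also need the full identity $(*)$ on the box $\prod_k[n_k-1,n_k+\frac32]$ with $n\in\mathcal B$ and $S=S^*=T$. Each direction contributes three diagonal terms and one off-diagonal term, the latter at $(u_k+\gamma,u_k-\frac12)$. Evaluate (10) at the adjacent pairs $(n,n+\frac12\mathbf 1)$, $(n+\mathbf 1,n+\frac12\mathbf 1)$ and $(n,n-\frac12\mathbf 1)$. The three diagonal weights are
$$W_k^0=\frac{E_k(n)}{\prod_{j\neq k}(d_{kj}^2-\gamma^2)},\qquad
W_k^\pm=\frac{-\gamma\,E_k(n\pm\frac12\mathbf 1)}{\prod_{j\neq k}(d_{kj}\pm\gamma)(d_{kj}\pm1)}.$$
So if $G$ has bidegree at most $(N-\nu,N-\nu)$ and vanishes at all the points $(u_k+\gamma,u_k-\frac12)$, then
$$\sum_k\Bigl[W_k^0G(u_k,u_k+\gamma-\tfrac12)+W_k^+G(u_k+\gamma,u_k+\tfrac12)+W_k^-G(u_k+\gamma-1,u_k-\tfrac12)\Bigr]=0.\tag{13}$$

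### Case (b)

Let $\Pi(z)=\prod_j(z-u_j)$. By (12), $W_k^0$ is the residue of $a/\Pi$ at $u_k$, and $W_k^\pm$ is the residue at $u_k\pm\frac12$ of
$$b(z)\prod_j\frac{z-u_j}{(z-u_j)^2-\frac14}=\frac{b(z)}{\Pi(z)}\Bigl(1+\frac N{4z^2}+O(z^{-3})\Bigr).$$
After shifting both arguments of $G$ by $\frac12$, identity (13) reads
$$[z^{-1}]\ \frac{a(z)\,G(z+\frac12,z-\frac12)+b(z)\bigl(1+\frac N{4z^2}+O(z^{-3})\bigr)G(z-\frac12,z+\frac12)}{\Pi(z)}=0.\tag{14}$$
It holds for every $G$ of bidegree at most $(\nu+1,\nu+1)$ that vanishes at the points $(u_k,u_k)$.

The choice $G=(\lambda-\mu)(\lambda+\mu)(\lambda\mu)^{\nu-1}$ shows that $a-b$ is constant. The choice $G=(\lambda-\mu)(\lambda\mu)^\nu$ then gives $a=b$.

Now for $i=0,1$ take $G=G_i(\lambda,\mu)+G_i(\mu,\lambda)$, where
$$G_i(\lambda,\mu)=\mu^i\prod_{j\le\nu+1}(\lambda-u_j)\prod_{j>\nu+1}(\mu-u_j).$$
Expanding the $N+i$ linear factors gives
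$$\frac{G(z\pm\frac12,z\mp\frac12)}{\Pi(z)}=2z^i\Bigl(1+\frac{(1-i)^2-N-i}{8z^2}+O(z^{-3})\Bigr).$$
So (14) becomes
$$[z^{-1}]\ a(z)\,z^i\Bigl(1+\frac{(-1)^i}{8z^2}+O(z^{-3})\Bigr)=0.$$
For $i=0$ this shows that $a$ is constant. For $i=1$ it then gives $a=0$, a contradiction.

### Case (c)

Put
$$\chi_0(s)=s-\frac1{4s},\qquad \chi_1(s)=\frac{s(s^2-1)}{s^2-\frac14}=s-\frac3{4s}-\frac3{16s^3}+O(s^{-5}).$$
With $G=\lambda-\mu+1$, formulas (12) and (13) give
$$\sum_k\Bigl[2a(u_k)\prod_{j\ne k}\chi_0(d_{kj})-\sum_\pm b(u_k\pm\tfrac12)\prod_{j\ne k}\chi_1(d_{kj}\pm\tfrac12)\Bigr]=0.$$
The residue of $\chi_0$ at $0$ is $-\frac14$, and the residues of $\chi_1$ at $\pm\frac12$ are $-\frac38$. So the left side equals
$$[z^{-1}]\Bigl(-8a(z)\prod_j\chi_0(z-u_j)+\tfrac83\,b(z)\prod_j\chi_1(z-u_j)\Bigr).$$

Let $\bar u=(u_1+u_2+u_3)/3$. For $\chi(s)=s-\alpha s^{-1}-\beta s^{-3}+O(s^{-5})$ and a polynomial $c$ of degree at most one, multiplying out gives
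$$[z^{-1}]\,c(z)\prod_{j=1}^3\chi(z-u_j)=-\alpha\sum_kc(u_k)\prod_{j\ne k}d_{kj}+3(\alpha^2-\beta)\,c(\bar u).$$
Therefore
$$2\sum_k(a-b)(u_k)\prod_{j\ne k}d_{kj}-\tfrac32a(\bar u)+3b(\bar u)=0.$$
The left side is a polynomial of degree at most three in $(u_1,u_2,u_3)$. Since the sides of $J$ are at least $10$, it vanishes on a $4\times4\times4$ grid, and hence identically. The coefficients of $u_1^3$ and $u_1^2$ give $a=b$, and then $a=0$. This contradiction completes the proof of necessity. ∎

## 5. Proofs of Theorems C and A

### Theorem C

Assume either $(E_\ell)$ with $\nu=1$, or $(E_{1/2})$ with $\nu=2$. Then $p_t=q_t=\ell_t$, and these labels are distinct. On every sub-box we use $S=S^*=T$, so all $c_t,c^*_t$ are nonzero. Note that $|T|-L$ and $|T|-L^*$ count the primal and dual edges with both halves in $T$. We first show that $H$ is diagonal.

**Step 1.** In each direction choose an even $t_k$ with $\{t_k-1,\dots,t_k+3\}\subset T_k$. We claim that $H_{t_k,t_k+2}=0$.

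If $\nu=1$, restrict to the sub-box with $T_k=\{t_k,t_k+1,t_k+2\}$. Take $G=(\lambda-\mu)G_1$ in $(*)$, with $G_1$ of bidegree at most $(N-2,N-2)$.

If $\nu=2$, restrict to $T_k=\{t_k-1,\dots,t_k+3\}$. The odd off-diagonal terms lie on $\lambda-\mu\in\{1,2\}$, and the even ones on $\lambda-\mu=-1$. Take
$$G=(\lambda-\mu)(\lambda-\mu-1)(\lambda-\mu-2)\,G_1,$$
with $G_1$ of bidegree at most $(2N-5,2N-5)$.

In both cases only the $N$ terms $(t_k,t_k+2)$ survive. Since $N\ge3$, the two degrees allowed for $G_1$ add up to at least $N-1$. So $G_1$ can be a product over $j\ne k$ of factors $\lambda-\ell_j(t_j)$ or $\mu-\ell_j(t_j+2)$. This isolates the $k$-th term and proves the claim.

**Step 2.** Let $t,t'\in T_k$ with $|t-t'|=2s>0$. We show by induction on $s$ that $H_{tt'}=0$. Restrict $T_k$ to the interval between $t$ and $t'$, and $T_j$ to $\{t_j,t_j+1,t_j+2\}$ for $j\ne k$. By Step 1 and induction, the only off-diagonal entry that may be nonzero is the one joining the two ends of this interval. The allowed degree in each variable is $s+N-1-\nu\ge1$. Taking $G=\lambda-\mu$ shows that this entry vanishes too.

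**Step 3.** Return to the whole box, and normalize the modes so that $c_t=c_t^*=1$. Put $\Omega(\lambda)=\prod_{t\in T}(\lambda-\ell_t)$. For diagonal $H$, condition $(*)$ says that
$$\sum_tH_{tt}\,\ell_t^r=0\qquad\text{for }0\le r\le|T|-N-2\nu.$$
Write $\sum_tH_{tt}/(\lambda-\ell_t)=(-1)^NP(\lambda)/\Omega(\lambda)$. The condition is equivalent to $\deg P\le N+2\nu-2$, and $H_{tt}\ne0$ is equivalent to $P(\ell_t)\ne0$. Then
$$K=(-1)^N\sum_t\frac{\Omega'(\ell_t)}{P(\ell_t)}R_tR_t^*=(-1)^N\sum_t\operatorname*{Res}_{\lambda=\ell_t}\frac{\Phi\,\Phi^*\,\Omega}{P}.$$

We claim that $\Phi(n,\lambda)\Phi^*(m,\lambda)\Omega(\lambda)=(-1)^NF(n,\lambda)F(m,\lambda)$. Both sides satisfy (6) in $n$ and in $m$, so it suffices to check one adjacent pair whose half-edges $\{n_k,m_k\}$ lie in $T$. Neither vertex is beyond these $N$ half-edges, and exactly one of the two is beyond each other $t\in T$. The factors of $\Phi,\Phi^*$ with $t\notin T$ cancel. So both sides equal $\prod_k(\lambda-\ell_k)$.

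Thus $K=K_P$. Conversely, each $K_P$ comes from a net, by Lemma 2, Proposition 3 and Lemma 1.

If $P=C^{-1}\prod_{r=1}^D(-a_r-\lambda)$ with distinct real $a_r$, the residue theorem gives
$$K_P(n,m)=\sum_{r=1}^Dx_r(n)y_r(m)+[\lambda^{-1}]\frac{F(n,\lambda)F(m,\lambda)}{P(\lambda)},\tag{15}$$
with $x_r,y_r$ as in (3). For $D=N+2$ the last term vanishes. This gives the assertion about cyclides. ∎

### Theorem A

For $(E_\gamma)$, the positive case in Section 4 gives $\gamma=\frac12$. So in both cases Theorem C gives $K=K_P$ with $\deg P\le N$.

Fix an adjacent pair whose half-edges lie in $T$. Let $\ell_k$ be their labels, and let $\ell_k^\pm$ be the neighboring terms of the same sequences. By (5) and (6),
$$-g_k=K_P(n^k,m^k)=\frac{(\ell_k^+-\ell_k)(\ell_k-\ell_k^-)\prod_{j\ne k}(\ell_j-\ell_k)}{P(\ell_k)}.$$
The sequences are monotone and $g_k>0$. Hence $P$ alternates in sign along $\ell_1,\dots,\ell_N$, arranged in increasing order. Each of the $N-1$ gaps contains an odd number of roots, counted with multiplicity. So $P$ has degree $D\in\{N-1,N\}$, all its roots are real and simple, and (15) applies.

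By (6),
$$\frac{F(n,\lambda)}{F(n^0,\lambda)}=1-\frac{h(n)-h(n^0)}{\lambda}+O(\lambda^{-2}),$$
and similarly on $\mathcal B^*$. Also $F(n^0,\lambda)F(m^0,\lambda)/P(\lambda)\sim C(-\lambda)^{N-D}$. Modulo functions of $n$ alone and of $m$ alone, the last term of (15) is therefore $0$ if $D=N$, and $-Ch(n)h(m)$ if $D=N-1$.

So the matrix $\langle x(n)-x(n^0),\,y(m)-y(m^0)\rangle$ is the same for the given net as for a system of confocal quadrics or paraboloids. It has rank $N$, so its two factorizations through $\mathbb R^N$ differ by a transformation (1). ∎

## 6. Theorem B: existence

The exponent $\frac12$ occurs by Theorem C. For the other exponents, Lemma 1 reduces the task to constructing kernels on arbitrarily large boxes. Choose shifts with $\epsilon_i-\epsilon_j\notin\frac12\mathbb Z$ for $i\neq j$, so that all coefficients in (2) are nonzero.

### The exponents $\gamma=-r$, with $r=1,2$

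On both lattices, the function
$$\psi(n,\lambda)=\prod_k\prod_{s=1}^r(\lambda-n_k-\epsilon_k+s)^{-1}$$
satisfies (6). So its residues $\psi_\lambda(n)$ solve (2). Choose nonzero $b_k$ with $\sum_k1/b_k=0$. Put $\theta(z)=\prod_{s=1}^r\bigl(z^2-(s-\frac12)^2\bigr)$ and
$$K(n,m)=\sum_kb_k\sum_{\lambda,\mu\in\epsilon_k+\frac12\mathbb Z}\theta(\lambda-\mu)\,\psi_\lambda(n)\,\psi_\mu(m).$$
The $k$-th summand vanishes if $|n_k-m_k|=\frac12$. It has exactly one nonzero term if $|n_k-m_k|=\frac32$. So $K$ is a kernel.

Write $\theta(\lambda-\mu)=B(V(\lambda),V(\mu))$, where $V(\lambda)=(1,\lambda,\dots,\lambda^{2r})$ and $B$ is a bilinear form. Then
$$K(n,m)=\sum_kb_kB(X_k(n),X_k(m)),\qquad X_k=\sum_{\lambda\in\epsilon_k+\frac12\mathbb Z}\psi_\lambda V(\lambda).$$
Consider the subspace $\sum_kX_k=0$ of $(\mathbb R^{2r+1})^N$. On it, the form $\sum_kb_kB$ has all vectors $(\xi/b_k)_k$ in its radical. Its rank there is thus at most $(2r+1)(N-2)$.

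By the residue theorem, $\sum_kX_k=[\lambda^{-1}]V\psi$.

* For $(r,N)=(1,4)$ and $(2,3)$ this is zero, and the rank bound equals $N+2$. So $K$ has type 2.
* For $(r,N)=(1,3)$ it is constant, and the rank bound equals $N$. So $K$ has type 1.

Plain solutions are also weighted solutions, so this covers every integer entry of the table.

### The exponent $\gamma=-\frac12$

Take the box $[0,M+\frac12]^N$ with a large integer $M$, so that $T_k=\{1,\dots,2M-1\}$. The labels are
$$(p_t,q_t)=\begin{cases}(\epsilon_k+\frac t2,\ \epsilon_k+\frac t2-1),&t\text{ even},\\[2pt](\epsilon_k+\frac t2-1,\ \epsilon_k+\frac t2),&t\text{ odd}.\end{cases}$$
All $p_t$ are distinct, and so are all $q_t$. Take $S=S^*=T$ and normalize $c_t=c_t^*=1$. Put
$$\alpha(\lambda)=\prod_k\frac{\Gamma(\lambda-\epsilon_k-M+\frac32)}{\Gamma(\lambda-\epsilon_k)},\qquad
\beta(\mu)=\prod_k\frac{\Gamma(\mu-\epsilon_k-M+2)}{\Gamma(\mu-\epsilon_k+\frac12)}.$$
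For $j\in\{-1,0,1\}$, the product
$$\alpha(\lambda)\beta(\lambda-j)=\prod_k\Bigl[\prod_{s=1}^{M-2+j}(\lambda-\epsilon_k-s)\prod_{s=j}^{M-2}(\lambda-\epsilon_k-s-\tfrac12)\Bigr]^{-1}$$
is a rational function with simple poles. At each pole, $(\lambda,\lambda-j)=(p_t,q_{t'})$ for some $t,t'\in T_k$:

* the first product gives $t=2s$ and $t'=t+2-2j$;
* the second gives $t=2s+3$ and $t'=t-2-2j$.

Define $H_{tt'}$ to be the residue at this pole, multiplied by $-2$ if $j=0$. Set all other entries to zero. Then $H$ has the required triangular shape. Its diagonal entries are all nonzero: they come from $j=1$ for even $t$ and from $j=-1$ for odd $t$. By Lemma 2, $\kappa=H^{-\mathsf T}$ defines a kernel.

It remains to check $(*)$ for products $G(\lambda)G^*(\mu)$ with both degrees at most $N(M-1)-\nu$. Put $\varphi=G\alpha$ and $\varphi^*=G^*\beta$. The left side of $(*)$ is the sum of all finite residues of the rational function
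$$\varphi(\lambda)\bigl(\varphi^*(\lambda+1)-2\varphi^*(\lambda)+\varphi^*(\lambda-1)\bigr).\tag{16}$$
By Stirling's formula, as $\lambda\to+\infty$ both $\varphi$ and $\varphi^*$ have asymptotic expansions in the powers $\lambda^{\delta},\lambda^{\delta-1},\dots$, where $\delta=\frac N2-\nu$.

* If $\delta\le0$, then (16) is $O(\lambda^{2\delta-2})=O(\lambda^{-2})$. This covers $(N,\nu)=(3,2)$ and $(4,2)$.
* If $\delta=1$, the second difference annihilates the first two terms of $\varphi^*$ and is $O(\lambda^{-3})$. Again (16) is $O(\lambda^{-2})$. This covers $(N,\nu)=(4,1)$ and $(6,2)$.

In all four cases the residues sum to zero. By Proposition 3 the kernel has type $\nu$. This completes the proof of Theorem B. ∎

## References

[1] A. I. Bobenko, W. K. Schief, Yu. B. Suris, J. Techter, *On a discretization of confocal quadrics. I. An integrable systems approach*, J. Integrable Systems 1 (2016); arXiv:1511.01777.

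[2] A. I. Bobenko, W. K. Schief, Yu. B. Suris, J. Techter, *On a discretization of confocal quadrics. II. A geometric approach to general parametrizations*, Int. Math. Res. Not. (2020); arXiv:1708.06800.

[3] B. G. Konopelchenko, W. K. Schief, *Integrable discretization of hodograph-type systems, hyperelliptic integrals and Whitham equations*, Proc. R. Soc. A 470 (2014).

[4] G. Darboux, *Leçons sur les systèmes orthogonaux et les coordonnées curvilignes*, Gauthier-Villars, Paris, 1910, Livre II, Chap. III–V.

[5] A. Szereszewski, A. Sym, *Towards conformally flat isothermic metrics*, arXiv:1305.3300.

[6] J. Techter, *Discrete confocal quadrics and checkerboard incircular nets*, doctoral thesis, TU Berlin, 2021.

[7] N. C. Affolter, J. Techter, *Principal binets*, Discrete Comput. Geom. (2026); arXiv:2409.11322.

[8] N. C. Affolter, J. Techter, *Multi-dimensional consistency of principal binets*, arXiv:2603.02449.
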